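\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\V}{\overline{V}}

\begin{document}

\title{Formal symplectic realizations from a Hamiltonian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Cabrera and Dherin, which writes a formal symplectic realization of any Poisson structure on $\R^d$ as a sum over rooted trees. The realization property is read off from the flow of the Hamiltonian $\langle p,y\rangle$ on $\R^d\times T^*\R^d$. Both descriptions of the coefficients come from the operator that recovers a curve from its derivative and its mean. The kernel of this operator is also the integral of Kontsevich's angle form along a ray, which identifies the series, term by term, with the one coming from his star product.
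\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic realization expresses a given Poisson bracket through a nondegenerate one. For a Poisson structure $\pi$ on $\R^d$, one may ask for functions $\alpha^i_\e(x,p)$ on $T^*\R^d$, equal to $x^i$ at $\e=0$, such that
\begin{equation}\label{eq:real}
\{\alpha_\e^i,\alpha_\e^j\}_0=\e\,\pi^{ij}(\alpha_\e),
\end{equation}
where $\{\,,\}_0$ is the canonical bracket, $\{x^i,p_j\}_0=\delta^i_j$. A power series in $\e$ with smooth coefficients that has these properties is a \emph{formal symplectic realization}.

There are two classical constructions, both based on averaging the flow of the spray $\V=-\pi^{ij}(x)p_i\partial_{x^j}$. Weinstein \cite{We} uses the average to modify the symplectic form, while Karasev \cite{Ka} inverts it to obtain a solution of \eqref{eq:real}. A third construction, due to Cattaneo, Dherin and Felder \cite{CDF}, uses the trees in Kontsevich's star product \cite{Ko}. The main result of Cabrera and Dherin \cite{CD} is that the series
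\begin{equation}\label{eq:main}
\alpha^i_\e(x,p)=x^i+\sum_{t\in[RT]}\frac{\e^{|t|}}{\sigma(t)}\,c_t\,D^i_t\V
\end{equation}
is a formal symplectic realization, namely Karasev's. The sum runs over rooted trees, and the numbers $c_t$, which generalize the Bernoulli numbers, are given both by a sum over partitions of $t$ and by an iterated integral.

The proof in \cite{CD} takes the realization property from the theorem of Crainic and M\u{a}rcu\c{t} \cite{CM}. It obtains the partition sum from the composition law of the Butcher group \cite{Bu} and the formula for its inverse \cite{CHV}, and the iterated integral from a separate computation. The comparison with the star product rests on \cite{CDF} and on a uniqueness lemma from \cite{Dh}.

Here we prove all of these statements about \eqref{eq:main} without using any of those results. The argument consists of three observations.
\begin{enumerate}
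\item The average of the flow of $\V$ is itself a component of a Hamiltonian flow on $\R^d\times T^*\R^d$. Since that flow preserves brackets, \eqref{eq:real} follows by evaluating one bracket on a subspace.
\item The point $\alpha_\e(x,p)$ is the start of the trajectory with mean $x$. This trajectory solves a fixed point equation, whose expansion gives both formulas for $c_t$.
\item The kernel of that equation is the variation of Kontsevich's angle along a ray.
\end{enumerate}
The only facts we assume are the inverse function theorem, smooth dependence for differential equations, and the invariance of a Poisson bracket under Hamiltonian flows.

Each step has predecessors. Weinstein \cite{We} reduced the realization property to a Maurer--Cartan equation, which he checked by calculation; Yudilevich \cite{Yu} isolated the role of the Jacobi identity in it. Step (1) explains this equation and makes the reduction unnecessary (Remark \ref{rem:MC}). Closest in spirit is the proof of Frejlich and M\u{a}rcu\c{t} \cite{FM} (see also \cite{Me}), which replaces the calculations of \cite{CM} by pullbacks and gauge transformations of Dirac structures. Those works cover all manifolds and sprays. We treat only $\R^d$, the setting of \eqref{eq:main}, and need no Dirac geometry. In step (2), expanding an integral equation in trees is Butcher's method \cite{Bu}, and our equation is the one reached by a longer route in \cite[\S3.5]{CD}. Step (3) is a version of the vertex-by-vertex integration of Kathotia \cite{Kat}, which is also used in \cite{CD}. The comparison with the star product was extended to the whole generating function in \cite{Ca}.

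The paper is organized as follows. Section \ref{sec:flow} proves \eqref{eq:real} for the Karasev map. Section \ref{sec:trees} expands this map and completes the proof of the main result, Theorem \ref{thm:main}. Section \ref{sec:K}, on which that theorem does not depend, makes the comparison with the star product. Conventions on Kontsevich graphs are collected in Appendix \ref{app}.

\section{Realizations from a Hamiltonian flow}\label{sec:flow}

In this section $\e$ is a small real number. We define the Karasev map and show that it satisfies \eqref{eq:real}. Repeated indices are summed.

\subsection{The Karasev map}

Let $\varphi_\theta(y,p)$, $0\le\theta\le1$, be the solution of
\[
\frac{d}{d\theta}\varphi_\theta=\e\V(\varphi_\theta,p),\qquad \varphi_0=y,
\qquad\text{where }\ \V^j(y,p)=\pi^{ji}(y)p_i,
\]
and denote its mean by
\[
\phi_\e(y,p)=\int_0^1\varphi_\theta(y,p)\,d\theta .
\]
Fix any $(x_0,p_0)\in T^*\R^d$. These functions are defined and smooth for $(\e,y,p)$ near $(0,x_0,p_0)$, and $\phi_0(y,p)=y$. By the inverse function theorem, near that point there is a smooth map $\alpha_\e(x,p)$, the \emph{Karasev map}, with
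\begin{equation}\label{eq:inv}
\phi_\e(\alpha_\e(x,p),p)=x,\qquad \alpha_\e(\phi_\e(y,p),p)=y .
\end{equation}

\subsection{The realization property}

\begin{thm}[\cite{Ka,We}]\label{thm:real}
The Karasev map satisfies \eqref{eq:real}.
\end{thm}

\begin{proof}
Give $\R^d\times T^*\R^d$, with coordinates $(y,q,p)$, the product Poisson bracket
\begin{equation}\label{eq:prod}
\{F,G\}=\e\pi^{kl}(y)\,\partial_{y^k}F\,\partial_{y^l}G
+\partial_{q^k}F\,\partial_{p_k}G-\partial_{p_k}F\,\partial_{q^k}G .
\end{equation}
Hamilton's equations $\dot F=\{F,H\}$ for $H=p_ky^k$ are
\[
\dot y=\e\V(y,p),\qquad \dot q=y,\qquad \dot p=0 .
\]
The time-one flow preserves brackets, and so does the projection to $T^*\R^d$. Hence their composite
\[
\Psi(y,q,p)=(q+\phi_\e(y,p),\,p)
\]
is a Poisson map. For small $q$ put $A=\alpha_\e\circ\Psi$, so that $\{A^i,A^j\}=\{\alpha^i_\e,\alpha^j_\e\}_0\circ\Psi$.

By \eqref{eq:inv}, $A(y,0,p)=y$. Thus at $q=0$ we have $\partial_yA=\mathrm{id}$ and $\partial_pA=0$, and \eqref{eq:prod} gives $\{A^i,A^j\}=\e\pi^{ij}(y)$ there. In other words,
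\[
\{\alpha^i_\e,\alpha^j_\e\}_0(\phi_\e(y,p),p)=\e\pi^{ij}(y).
\]
Now take $y=\alpha_\e(x,p)$.
\end{proof}

\begin{rem}\label{rem:MC}
The Jacobi identity was used once: it says that $\{\cdot,H\}$ is a derivation of the bracket, which is why the flow preserves it. Weinstein's Maurer--Cartan equation is, up to sign conventions, the identity $\{q^i+\phi^i_\e,\,q^j+\phi^j_\e\}=0$, that is, the pullback by $\Psi$ of $\{x^i,x^j\}_0=0$.
\end{rem}

\begin{rem}
Weinstein's form is the average of the pullbacks of $\omega_0=dp_i\wedge dx^i$ by the maps $(y,p)\mapsto(\varphi_\theta(y,p),p)$. It therefore equals $dp_i\wedge d\phi^i_\e=\psi^*\omega_0$, where $\psi(y,p)=(\phi_\e(y,p),p)$. By \eqref{eq:inv}, $\alpha_\e\circ\psi$ is the bundle projection. So $\psi$ puts Weinstein's realization in Darboux form and turns it into Karasev's, as observed in \cite{CD}.
\end{rem}

\section{Tree formulas for the formal realization}\label{sec:trees}

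In this section we compute the Taylor series of $\alpha_\e$ at $\e=0$. Functions are evaluated on power series by Taylor's formula.

\subsection{Formal expansions}

Since $\phi_\e(y,p)=y+O(\e)$, the equation $\phi_\e(\alpha_\e,p)=x$ has exactly one solution in power series $x+O(\e)$. This solution is called the \emph{formal Karasev realization}. By uniqueness, near every $(x_0,p_0)$ it is the Taylor series of the Karasev map. Expanding the identity of Theorem \ref{thm:real} in $\e$, we see that it is a formal symplectic realization.

\subsection{Trees and their differentials}

Let $[RT]$ be the set of isomorphism classes of nonempty finite rooted trees. We write $t=[t_1,\dots,t_m]$ when deleting the root of $t$ leaves the trees $t_1,\dots,t_m$; the case $m=0$ is the one-vertex tree $\bullet$. Let $|t|$ be the number of vertices and $\sigma(t)$ the number of automorphisms of $t$. If the distinct trees among $t_1,\dots,t_m$ occur $n_1,\dots,n_k$ times, then
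\begin{equation}\label{eq:sigma}
\sigma(t)=n_1!\cdots n_k!\;\sigma(t_1)\cdots\sigma(t_m).
\end{equation}
The tree factorial, the elementary differentials and the iterated integrals of \cite{CD} are defined by the recursions
\begin{align}
t!&=|t|\;t_1!\cdots t_m!,\notag\\
D^i_t\V&=\partial_{x^{i_1}}\cdots\partial_{x^{i_m}}\V^i(x,p)\;D^{i_1}_{t_1}\V\cdots D^{i_m}_{t_m}\V,\notag\\
I_t(\theta)&=\int_0^1d\lambda\int_\theta^\lambda I_{t_1}(s)\cdots I_{t_m}(s)\,ds,\label{eq:I}
\end{align}
in which empty products equal $1$. The following form of Taylor's formula is standard \cite[\S III.1]{HLW}.

\begin{lem}\label{lem:taylor}
For any numbers $a_t$,
\[
\e\V\Big(x+\sum_t\frac{\e^{|t|}}{\sigma(t)}\,a_t\,D_t\V,\;p\Big)
=\sum_{t=[t_1,\dots,t_m]}\frac{\e^{|t|}}{\sigma(t)}\,a_{t_1}\cdots a_{t_m}\,D_t\V .
\]
\end{lem}

\begin{proof}
The left side expands to a sum over $m\ge0$ and ordered tuples $(t_1,\dots,t_m)$ of the terms
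\[
\frac{\e^{|t|}}{m!}\,\frac{a_{t_1}\cdots a_{t_m}}{\sigma(t_1)\cdots\sigma(t_m)}\,D_t\V,\qquad t=[t_1,\dots,t_m].
\]
Each $t$ arises from $m!/(n_1!\cdots n_k!)$ tuples, so \eqref{eq:sigma} gives the claim.
\end{proof}

\subsection{The formula and its coefficients}

For a set $P$ of edges of $t$, let $t\setminus P$ be the forest obtained by deleting them, each component being rooted at its vertex nearest to the root of $t$. Put
\begin{equation}\label{eq:c}
c_t=\sum_{P}\ \prod_{\tau\in t\setminus P}\frac{-1}{(|\tau|+1)\,\tau!},
\end{equation}
where $P$ runs over all sets of edges, including the empty one.

\begin{thm}[\cite{CD}]\label{thm:main}
For every Poisson structure $\pi$ on $\R^d$, the series \eqref{eq:main} with coefficients \eqref{eq:c} is a formal symplectic realization of $\e\pi$, and it equals the formal Karasev realization. Moreover, $c_t=(-1)^{|t|}I_t(0)$ for all $t\in[RT]$.
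\end{thm}

\begin{proof}
We already know that the Taylor series of the Karasev map is a formal symplectic realization, so we only have to compute it. The curve $\gamma(\theta)=\varphi_\theta(\alpha_\e(x,p),p)$ starts at $\alpha_\e(x,p)$ and has mean $x$. Averaging $\gamma(\theta)=\gamma(\lambda)+\int_\lambda^\theta\gamma'$ over $\lambda\in[0,1]$ gives
\begin{equation}\label{eq:fix}
\gamma=x+L\big(\e\V(\gamma,p)\big),\qquad (Lg)(\theta)=\int_0^1d\lambda\int_\lambda^\theta g(s)\,ds .
\end{equation}
This equation determines each Taylor coefficient of $\gamma$ in $\e$ from the preceding ones. By Lemma \ref{lem:taylor}, it is solved by
\[
x+\sum_t\frac{\e^{|t|}}{\sigma(t)}\,\Lambda_t(\theta)\,D_t\V,
\qquad\text{where }\ \Lambda_{[t_1,\dots,t_m]}=L(\Lambda_{t_1}\cdots\Lambda_{t_m}).
\]
Setting $\theta=0$, we obtain \eqref{eq:main} with coefficients $\Lambda_t(0)$. Comparison with \eqref{eq:I} shows that $\Lambda_t=(-1)^{|t|}I_t$.

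It remains to see that $\Lambda_t(0)=c_t$. Write $L=J-EJ$, where $Jg(\theta)=\int_0^\theta g$ and $Eg=\int_0^1g$. Then $\Lambda_t$ is a sum over all ways of placing $J$ or $-EJ$ at each vertex. At $\theta=0$ only the terms with $-EJ$ at the root survive. They are indexed by the set $P$ of edges joining the other vertices that carry $-EJ$ to their parents. Since $EJ$ produces constants, each term is a product over the components $\tau$ of $t\setminus P$. Placing $J$ at every vertex of $\tau$ yields $\theta^{|\tau|}/\tau!$, by the recursion for $\tau!$, and applying $-E$ to this yields $-1/((|\tau|+1)\,\tau!)$. The sum is therefore \eqref{eq:c}.
\end{proof}

\begin{example}
The operator $L$ selects the primitive with mean zero. Hence, for the chain with $N$ vertices, $\Lambda_t=L^N1=B_N(\theta)/N!$, where $B_N(\theta)$ is the Bernoulli polynomial, and $c_t=B_N/N!$. If $\pi$ is linear, say $\V(x,p)=M_px$, only chains contribute, and
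\[
\alpha_\e(x,p)=\sum_{N\ge0}\frac{B_N}{N!}\,(\e M_p)^Nx .
\]
For the smallest branched tree, $\Lambda_{[\bullet,\bullet]}=\frac13(\theta-\frac12)^3$, so $c_{[\bullet,\bullet]}=-\frac1{24}$.
\end{example}

\begin{rem}
The recursion for $c_t$ in \cite{CD} states that
\[
\sum_{s}c_s\prod_{\tau\in t\setminus s}\frac1{(|\tau|+1)\,\tau!}=0,
\]
where $s$ is empty, with $c_\emptyset=1$, or is a subtree containing the root, and $t\setminus s$ is the forest on the remaining vertices. It follows from \eqref{eq:c}. Expanding $c_s$ gives a sum over partitions of $t$ in which each terminal component (one with no component growing from it) appears with both signs, according as it lies in $s$ or not. Every partition has a terminal component, so the sum vanishes.
\end{rem}

\section{Identification with the Kontsevich realization}\label{sec:K}

In this section we compare \eqref{eq:main} with the series extracted from the star product in \cite{CDF}. In the notation of Appendix \ref{app}, this series is
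\begin{equation}\label{eq:sK}
s_K(p,x)=x+\sum_{n\ge1}\frac{\e^n}{2^n\,n!}\sum_{\Gamma\in T_{n,2}}W_\Gamma\,\frac{\partial\hat B_\Gamma}{\partial p_2}(p,0,x).
\end{equation}
We use only this definition, and not the fact that $s_K$ is a realization.

\subsection{The weights of rooted trees}

Given a rooted tree $t$ on the vertices $1,\dots,n$, let $k'$ be the parent of $k$, with $k'=\bar2$ if $k$ is the root. Let $\Gamma_t$ be the Kontsevich graph in which the first edge of each $k$ goes to $\bar1$ and the second to $k'$.

\begin{prop}[\cite{CD}]\label{prop:W}
We have $W_{\Gamma_t}=I_t(0)$.
\end{prop}

\begin{proof}
Write $z_k=r_ke^{i\pi\theta_k}$ with $0<\theta_k<1$; the point $z_{\bar2}=1$ has $\theta_{\bar2}=0$. Then $\chi(z_k,0)=\theta_k$. The angle $\chi_k=\chi(z_k,z_{k'})$ involves only the radii $r_k$ and $r_{k'}$, so the matrix $(\partial\chi_k/\partial r_l)$ is triangular when parents are listed before their children. Hence
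\[
W_{\Gamma_t}=\int\bigwedge_kd\theta_k\wedge d\chi_k
=\int\prod_k\Big(-\frac{\partial\chi_k}{\partial r_k}\Big)\,dr_k\,d\theta_k .
\]

To integrate over a radius, let $z=re^{i\pi s}$ and $w=\rho e^{i\pi\theta}$, with $0<s<1$, $0\le\theta<1$ and $s\ne\theta$. We have
\[
2\pi\,\chi(z,w)=\arg(1-z/w)-\arg(1-\bar z/w).
\]
As $r$ goes from $0$ to $\infty$, the points $1-z/w$ and $1-\bar z/w$ move along half-lines issuing from $1$. Their arguments vary monotonically from $0$ to $\pi(s-\theta+1-2\cdot\mathbf 1_{s>\theta})$ and to $\pi(1-s-\theta)$, respectively. Therefore
\[
\int_0^\infty|\partial_r\chi|\,dr\le1,\qquad
-\int_0^\infty\partial_r\chi\,dr=\mathbf 1_{s>\theta}-s=:K(\theta,s),
\]
whatever the value of $\rho$. The bound justifies integrating out the radii one at a time, starting from the leaves, and we get
\[
W_{\Gamma_t}=\int_{[0,1]^n}\prod_kK(\theta_{k'},\theta_k)\,d\theta_k .
\]
Since $\int_0^1K(\theta,s)g(s)\,ds=\int_0^1d\lambda\int_\theta^\lambda g$, this is the recursion \eqref{eq:I} for $I_t(0)$ written out.
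\end{proof}

\subsection{Equality of the two series}

\begin{thm}[\cite{CD,Dh}]
The series $s_K$ equals the formal Karasev realization \eqref{eq:main}.
\end{thm}

\begin{proof}
A graph $\Gamma\in T_{n,2}$ has $n+1$ edges ending at $\bar1$ or $\bar2$. If it contributes to \eqref{eq:sK}, exactly one of them ends at $\bar2$, so $n$ end at $\bar1$. No two of these start at the same vertex, because $\pi^{ij}p_ip_j=0$. Thus every aerial vertex sends exactly one edge to $\bar1$.

Exchanging the two edges of a vertex changes the sign of both $W_\Gamma$ and $\hat B_\Gamma$. We may therefore cancel the factor $2^n$ and keep only the graphs in which all first edges go to $\bar1$. As there are no cycles, following the second edges from any aerial vertex leads to $\bar2$. So these graphs are exactly the $\Gamma_t$, and each class $t\in[RT]$ with $n$ vertices has $n!/\sigma(t)$ labelings.

Each vertex of $\Gamma_t$ carries a derivative of $\pi^{ij}p_i=-\V^j$, so $\partial_{p_2}\hat B_{\Gamma_t}(p,0,x)=(-1)^{|t|}D_t\V$. It follows that
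\[
s_K=x+\sum_{t\in[RT]}\frac{\e^{|t|}}{\sigma(t)}\,(-1)^{|t|}\,W_{\Gamma_t}\,D_t\V,
\]
and we conclude by Proposition \ref{prop:W} and Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Conventions on Kontsevich graphs}\label{app}

The definitions are those of \cite{Ko}, normalized as in \cite{Kat,CD}. A \emph{Kontsevich graph} of type $(n,2)$ has aerial vertices $1,\dots,n$ and ground vertices $\bar1,\bar2$. An ordered pair of edges starts at each aerial vertex, none of them a loop, and there are no other edges. The graph belongs to $T_{n,2}$ if the edges between aerial vertices form a tree on $\{1,\dots,n\}$; there are then $n-1$ such edges.

To form the \emph{symbol} $\hat B_\Gamma(p_1,p_2,x)$, put an index on each edge. An aerial vertex with outgoing indices $(i,j)$ and incoming indices $k_1,\dots,k_m$ contributes $\partial_{k_1}\cdots\partial_{k_m}\pi^{ij}(x)$. An edge with index $i$ ending at $\bar1$ or $\bar2$ contributes $(p_1)_i$ or $(p_2)_i$, respectively. These factors are multiplied, and the result is summed over all indices.

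For $z$ in the upper half-plane and $w\neq z$ in its closure, Kontsevich's \emph{angle} is
\[
\chi(z,w)=\frac1{2\pi}\arg\frac{w-z}{w-\bar z}\in\R/\mathbb Z .
\]
Put $z_{\bar1}=0$ and $z_{\bar2}=1$, and let $a(k)$ and $b(k)$ be the ends of the first and second edges of $k$. The \emph{weight} of $\Gamma$ is
\[
W_\Gamma=\int\bigwedge_{k=1}^n d\chi(z_k,z_{a(k)})\wedge d\chi(z_k,z_{b(k)}),
\]
the integral being taken over $n$-tuples of distinct points of the upper half-plane, with the complex orientation.

\end{document}
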